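\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{remark}{Remark}
\def\Zset{\mathbb{Z}}
\def\Rset{\mathbb{R}}
\def\Cset{\mathbb{C}}
\def\Pcal{\mathcal{P}}
\def\Lcal{\mathcal{L}}
\def\Scal{\mathcal{S}}
\def\ii{\mathrm{i}}

\title{KAM conditions around arbitrary periodic orbits from one integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler form of the method of Kapela and Sim\'o for proving the KAM
stability of a periodic orbit of a Hamiltonian system. The torsion is written
as one integral along the orbit, in the original variables. No reduction of
symmetries, no Taylor expansion of a Poincar\'e map and no normalising
transformation has to be computed. For their quartic potentials we then prove,
without a computer, that the basic orbits are KAM stable whenever they are
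elliptic and non-resonant. We have not repeated the interval computations for
their five particular orbits, among them the figure eight, so those five
statements are not proved anew here.
\end{abstract}

\maketitle

\section{Introduction}

Near a totally elliptic periodic orbit the KAM Theorem gives a set of invariant
tori of positive measure under two hypotheses. The multipliers must have no
resonance up to order 4, and the torsion matrix must be invertible. An orbit
with these properties is called \emph{KAM stable}. The first hypothesis
concerns only the linearised flow. The second involves the nonlinear terms and
is the hard one.

Kapela and Sim\'o \cite{KS} showed how to verify both for an arbitrary orbit.
They remove the symmetries by canonical changes, choose canonical coordinates
on a section, and enclose the Taylor expansion of the Poincar\'e map to order 3
with the algorithm of \cite{WZ}. They then diagonalise it in a symplectic basis
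and cancel its quadratic terms by a Lie transformation. Their main result has
two parts: this general method, and its execution for five orbits. These are
two orbits of a quartic potential, the figure eight solution of the three-body
problem \cite{CM}, and two rotating Eights. We know of no other proof for these
orbits. The recent paper \cite{St} also refers to computer assisted work for
the KAM stability of the Eight.

Our aim is to replace that chain of transformations by one identity,
Theorem~\ref{teo:main}. It expresses the torsion through the Floquet solutions
and one linear boundary value problem. It holds for any number of degrees of
freedom and of commuting first integrals. The point of the proof is that the
third order terms of the flow disappear when they are paired, by the symplectic
form, with the first order terms.

\textbf{This gives the first part of the result of \cite{KS} in full, but not
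the second.} For each of the three Eights we reduce the torsion condition to
the signs of two scalar integrals, but we have not evaluated them. Nor have we
treated the two particular orbits of the quartic potential. The application we
do complete, Theorem~\ref{teo:quartic}, concerns other orbits of the quartic
family. It needs no computer and covers infinitely many intervals of the
parameter, where elliptic islands were expected in \cite{KS}.

The ideas behind the identity are classical: the Lindstedt--Poincar\'e method
and the Fredholm alternative. The closest work we know is the periodic
normalisation of Kuznetsov, Govaerts, Doedel and Dhooge \cite{KGDD}, continued
in \cite{DDGK}. It obtains normal form coefficients of limit cycles from
boundary value problems, without Poincar\'e maps. Theorem~\ref{teo:main} is a
Hamiltonian counterpart, with the first integrals held fixed and no adjoint
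problem. Integral formulas for the twist of scalar periodic equations are due
to Ortega \cite{Or}, and a formula for planar maps is given in \cite{WZ}. Our
existence step uses the unfolding parameters of \cite{MFGDV}. The combination
of Lam\'e's equation with the twist theorem appears already in Pecelli and
Thomas \cite{PT}. We have not found Theorem~\ref{teo:quartic} in the
literature.

Sections \ref{sec:quartic} and \ref{sec:eight} introduce the two examples.
Section \ref{sec:alg} contains the identity, its proof and the resulting
algorithm. Section \ref{sec:res} returns to the examples.

\section{The family of quartic potentials}\label{sec:quartic}

Consider, for $c>-2$,
\[ H=\tfrac12\,(p_x^2+p_y^2+x^4+cx^2y^2+y^4) \]
on the level $H=\frac12$. The \emph{axial orbit} is $x=0$, $y=Y(t)$, where
\[ Y''=-2Y^3,\qquad Y'^2+Y^4=1,\qquad Y(0)=0,\quad Y'(0)=1 .\]
Let $T$ be its period. The function $Y$ increases from $0$ to $1$ on $[0,T/4]$,
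and $Y^2$ is even about $0$ and about $T/4$. The normal variational equation is
\begin{equation}\label{eq:hill}
 \xi''+Q\xi=0,\qquad Q=cY^2 .
\end{equation}
By a result of Yoshida \cite{Yo}, the trace of its monodromy over $[0,T]$ is
\[ \mathrm{Tr}(c)=2+4\cos\Big(\frac{\pi}{2}\sqrt{1+4c}\Big).\]
Hence the orbit can be elliptic only for $c$ in
\[ \bigcup_{k\ge0}\big(2k(2k+1),\,(2k+1)(2k+2)\big)
   =(0,2)\cup(6,12)\cup(20,30)\cup\cdots \]
Let $\Scal$ be this union without the five points of each interval at which
$\mathrm{Tr}\in\{-2,-1,0\}$. Then $\Scal$ is exactly the set of parameters for
which the multipliers lie on the unit circle and are not roots of unity of
order at most 4.

A rotation by $\pi/4$ and a scaling give the same Hamiltonian with $c$ replaced
by $\hat c=(12-2c)/(2+c)$. They turn the \emph{diagonal orbit} $x=y$ into the
axial one. These are the basic orbits of \cite{KS}.

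It is convenient to solve the energy relation near the axial orbit. Put
$y=aY(\theta)$ and $p_y=a^2Y'(\theta)$, with $a>0$ and
$\theta\in\Rset/T\Zset$. Then $dy\wedge dp_y=d\theta\wedge dS$, where
$S=\frac23a^3$. Write $p=p_x$, $e=p^2/2$ and $v=Q(\theta)x^2/2$. The level is
$a^4+2va^2+2e+x^4=1$, so
\[ a^2=-v+\sqrt{1+v^2-2e-x^4}=1-(e+v)+\tfrac12(v^2-x^4-e^2)+O_6,\]
where $O_k$ denotes terms of order at least $k$. Since
$S=\frac23+(a^2-1)+\frac14(a^2-1)^2+O_6$, the level can be written as
$\tilde H=\frac23$, with
\begin{equation}\label{eq:red}
\begin{gathered}
 \tilde H=S+h_2(x,p,\theta)+h_4(x,p,\theta)+O_6,\\
 h_2=\tfrac12(p^2+Qx^2),\qquad
 h_4=\tfrac12x^4+\tfrac1{16}\,(p^4-2Qx^2p^2-3Q^2x^4).
\end{gathered}
\end{equation}
The Hamiltonians $H$ and $\tilde H$ have the same orbits on this hypersurface,
and $\theta$ increases for both. So they have the same Poincar\'e map on
$\theta=0$.

\section{The Eight and the rotating Eights}\label{sec:eight}

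For three unit masses in the plane we use normalised Jacobi vectors
$q_1,q_2\in\Rset^2$, a linear change which removes the centre of mass. The
energy and the angular momentum are
\[ H=\tfrac12(|p_1|^2+|p_2|^2)-\frac1{\sqrt2}\sum_{k=0}^2
 \Big|q_1\cos\frac{2\pi k}3+q_2\sin\frac{2\pi k}3\Big|^{-1},\qquad
 M=q_1\wedge p_1+q_2\wedge p_2 .\]
No further reduction will be made. A solution which repeats after time $T$, up
to a rotation by an angle $-\vartheta$, corresponds to a $1$-periodic orbit of
\[ K=TH+\vartheta M .\]
This includes the Eight, with $M=\vartheta=0$, and the rotating Eights. The
kinetic energy and $M$ are quadratic, so the third and fourth derivatives of
$K$ involve only the potential. The question is KAM stability at fixed $H$ and
$M$, modulo rotations.

\section{Preliminaries and the algorithm}\label{sec:alg}

\subsection{Notation and definitions}

The phase space is an open subset of $\Rset^{2N}$, in which some positions may
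be angles. Let
\[ J=\begin{pmatrix}0&\mathrm{Id}\\-\mathrm{Id}&0\end{pmatrix},\qquad
 \omega(a,b)=a^TJb,\qquad\text{so that}\quad \omega(Ja,b)=a\cdot b .\]
All forms are extended to complex vectors by multilinearity.

Let $F=(F_1,\dots,F_m)$ be real analytic functions in involution, with $F_1=H$,
and put $X_\ell=J\nabla F_\ell$ and $n=N-m$. For $s\in\Rset^m$ let $\Phi^s$ be
the time-one map of the Hamiltonian $s\cdot F$. Assume that
\[ \Phi^{s_0}(x_0)=x_0\]
and that the $dF_\ell$ are independent at $x_0$. For $m=1$ this is an arbitrary
periodic orbit, and $s_0$ is a period. In Section~\ref{sec:eight} one has
$F=(H,M)$ and $s_0=(T,\vartheta)$.

Put $K=s_0\cdot F$, and let $\gamma(t)$ be the $1$-periodic orbit of $K$ through
$x_0$. Let $K_3$ and $K_4$ be the third and fourth differentials of $K$ at
$\gamma(t)$. The variational equation is $u'=Lu$, with $L=J\nabla^2K(\gamma)$,
and we denote its monodromy matrix by $A$. The vectors $X_\ell(\gamma(t))$ are
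periodic solutions of it.

Let $E$ be the span of the $X_\ell(x_0)$. Its $\omega$-orthogonal is
$\ker dF(x_0)$, which contains $E$. Take a section
$\Sigma\subset\{F=F(x_0)\}$ of dimension $2n$ through $x_0$, transversal to
$E$. It is symplectic and carries the symplectic Poincar\'e map
\[ \Pcal(x)=\Phi^{s(x)}(x),\qquad s(x_0)=s_0 .\]
Different sections give symplectically conjugate maps. The matrix $A$ fixes
$E$ pointwise, satisfies $dF\,A=dF$, and induces $D\Pcal(x_0)$ on $\ker dF/E$.
So its spectrum is that of $D\Pcal(x_0)$ together with $1$, repeated $2m$
times.

The orbit is \emph{elliptic and non-resonant} if $D\Pcal(x_0)$ has eigenvalues
$\lambda_j,\bar\lambda_j$ ($j=1,\dots,n$) of modulus 1, and
\begin{equation}\label{eq:nr}
 \lambda_1^{k_1}\cdots\lambda_n^{k_n}\ne1\qquad\text{for }k\in\Zset^n,\quad
 0<|k_1|+\dots+|k_n|\le4 .
\end{equation}
In particular these eigenvalues are simple. From each pair we call $\lambda_j$
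the one whose eigenvector $e$ satisfies $\omega(\bar e,e)/\ii>0$. Let
$\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$.

On $\Rset^{2n}$ we use $z_j=(q_j-\ii p_j)/\sqrt2$ and the actions
$I_j=|z_j|^2$. Birkhoff's theorem (\cite{Mo}, \cite[Appendix 7]{Ar}) says that,
under \eqref{eq:nr}, there are an analytic symplectic chart
$Z:(\Cset^n,0)\to(\Sigma,x_0)$ and a real symmetric matrix $\tau$ such that
\begin{equation}\label{eq:bnf}
 \Pcal(Z(z))=Z(R(z))+O_4,\qquad R(z)_j=\lambda_jz_j\exp\big(\ii(\tau I)_j\big).
\end{equation}
This defines the \emph{torsion} $\tau$, and the orbit is \emph{KAM stable} if
$\det\tau\ne0$. In that case every neighbourhood of $x_0$ in $\Sigma$ contains
a set of invariant $n$-tori of positive measure, and for $n=1$ the fixed point
is Lyapunov stable \cite[Appendix 8]{Ar}, \cite{Po}. We use only the existence
of $\Sigma$ and $Z$. Neither is ever computed.

\subsection{The torsion as an integral}

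Let $u_j$ be solutions of the variational equation with
\[ u_j(1)=\lambda_ju_j(0),\qquad \omega(\bar u_j,u_j)=\ii,\]
and put $u(t,z)=\sum_j\big(z_ju_j(t)+\bar z_j\bar u_j(t)\big)$. We write
$\langle\,\cdot\,\rangle$ for the average over the arguments of
$z_1,\dots,z_n$.

\begin{teor}\label{teo:main}
Let $\gamma$ be elliptic and non-resonant. There exist a function
$w(t,z)\in\Rset^{2N}$, homogeneous quadratic in $(z,\bar z)$, and a linear map
$\sigma:\Rset^n\to\Rset^m$ such that
\begin{equation}\label{eq:bvp}
\begin{gathered}
 w'=Lw+\tfrac12JK_3(u,u,\cdot)+\sum_\ell\sigma_\ell(I)X_\ell(\gamma),\\
 w(1,z)=w(0,\Lambda z),\qquad
 dF\,w+\tfrac12D^2F(u,u)=0\ \text{ at }t=0 .
\end{gathered}
\end{equation}
For every such pair $(w,\sigma)$,
\begin{equation}\label{eq:main}
 I\cdot\tau I=\int_0^1\Big\langle\tfrac1{12}K_4(u,u,u,u)+\tfrac12K_3(u,u,w)
 +\tfrac12\,\sigma(I)\cdot D^2F(u,u)\Big\rangle\,dt .
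\end{equation}
\end{teor}

As $\tau$ is symmetric, \eqref{eq:main} determines it.

\begin{proof}
\emph{Step 1: a return time which depends only on the actions.} There are a
polynomial $\rho(z)\in\Rset^m$ of degree at most 3, with $\rho(0)=0$, and a
linear map $\sigma$ such that
\[ s(Z(z))-s_0=\sigma(I)+\rho(z)-\rho(R(z))+O_4 .\]
To see this, solve degree by degree. The coefficient of $z^\alpha\bar z^\beta$
in $\rho$ enters multiplied by $1-\lambda^{\alpha-\beta}$. By \eqref{eq:nr}
this factor vanishes only for the monomials $I_j$, and these are collected in
$\sigma$. Put $\Gamma(z)=\Phi^{\rho(z)}(Z(z))$. The flows commute and preserve
$F$, so \eqref{eq:bnf} gives
\begin{equation}\label{eq:inv}
 \Phi^{s_0+\sigma(I)}(\Gamma(z))=\Gamma(R(z))+O_4,\qquad F(\Gamma(z))=F(x_0).
\end{equation}

\emph{Step 2: expansion.} For fixed $z$, follow $\Gamma(z)$ by the flow of
$K+\sigma(I)\cdot F$. Expand the solution as $\gamma+u+w+v+O_4$, where $u,w,v$
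have degrees $1,2,3$ in $(z,\bar z)$.

The term $u$ solves the variational equation, and $u(1,z)=u(0,\Lambda z)$ by
\eqref{eq:inv}. The map $z\mapsto u(0,z)$ differs from $DZ(0)$ by a map with
values in $E$, so it is symplectic. As the $\lambda_j$ are simple, the
coefficient of $z_j$ in $u$ is $u_j$ times a constant of modulus 1. A rotation
of each $z_j$ removes these constants and leaves $R$ unchanged. So $u$ is the
function in the statement. Since $z\mapsto u(t,z)$ is symplectic for all $t$,
\begin{equation}\label{eq:area}
 \omega\big(u(t,\ii\nu z),u(t,z)\big)=2\,\nu\cdot I\qquad(\nu\in\Rset^n),
\end{equation}
where $\nu z=(\nu_1z_1,\dots,\nu_nz_n)$.

The terms of degree 2 in the differential equation and in \eqref{eq:inv} are
exactly \eqref{eq:bvp}. This proves existence. The terms of degree 3 are
\begin{gather*}
 v'=Lv+J\Big(\tfrac16K_4(u,u,u,\cdot)+K_3(u,w,\cdot)
   +\sigma(I)\cdot D^2F(u,\cdot)\Big),\\
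 v(1,z)=v(0,\Lambda z)+u\big(1,\ii(\tau I)z\big).
\end{gather*}

\emph{Step 3: elimination of $v$.} Let $\phi(t,z)=\omega(v,u)$. Since
$\omega(Lv,u)+\omega(v,Lu)=0$,
\[ \phi'=\tfrac16K_4(u,u,u,u)+K_3(u,u,w)+\sigma(I)\cdot D^2F(u,u).\]
The boundary conditions and \eqref{eq:area} give
\[ \phi(1,z)=\phi(0,\Lambda z)+2\,I\cdot\tau I .\]
The functions $\phi(0,\Lambda z)$ and $\phi(0,z)$ have the same average. Hence
$2\,I\cdot\tau I=\int_0^1\langle\phi'\rangle\,dt$, which is \eqref{eq:main}.

\emph{Step 4: every solution of \eqref{eq:bvp} arises in this way.} Take the
difference of two solutions. Let $\delta(t)$ and $\varepsilon$ be the
coefficients of a quadratic monomial $z^\alpha\bar z^\beta$ in the differences
of $w$ and of $\sigma(I)$, and let $\chi=\lambda^{\alpha-\beta}$. Then
\[ \delta(0)\in\ker dF,\qquad
 (\chi-A)\,\delta(0)=\sum_\ell\varepsilon_\ell X_\ell(x_0).\]
By \eqref{eq:nr}, $\chi$ is not an eigenvalue of $D\Pcal(x_0)$. So
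$\delta(0)\in E$, and the left hand side is $(\chi-1)\delta(0)$. If the
monomial is not one of the $I_j$, then $\varepsilon=0$ and $\chi\ne1$, so
$\delta=0$. If it is one of the $I_j$, then $\chi=1$, so $\varepsilon=0$.

Thus $\sigma$ is unique, and $w$ is unique up to a term
$\sum_\ell\eta_\ell(I)X_\ell(\gamma)$ with $\eta$ linear. Replacing $\Gamma(z)$
by $\Phi^{\eta(I)}(\Gamma(z))$ adds exactly this term to $w$. It does not
change $u$, and it preserves \eqref{eq:inv} because $R$ preserves $I$. So
Steps 2 and 3 apply to every solution.
\end{proof}

Problem \eqref{eq:bvp} splits into one problem for each quadratic monomial. A
diagonal entry of $\tau$ needs only two of them.

\begin{corol}\label{cor:diag}
Let $a(t)\in\Cset^{2N}$, $b(t)\in\Rset^{2N}$ and $\sigma\in\Rset^m$ solve
\begin{align*}
 a'&=La+\tfrac12JK_3(u_j,u_j,\cdot), & a(1)&=\lambda_j^2\,a(0),\\
 b'&=Lb+JK_3(u_j,\bar u_j,\cdot)+\textstyle\sum_\ell\sigma_\ell X_\ell(\gamma),
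  & b(1)&=b(0),
\end{align*}
with $dF\,b+D^2F(u_j,\bar u_j)=0$ at $t=0$. Then
\begin{equation}\label{eq:diag}
\begin{split}
 \tau_{jj}=\int_0^1\Big(&\tfrac12K_4(u_j,u_j,\bar u_j,\bar u_j)
  +\mathrm{Re}\,K_3(\bar u_j,\bar u_j,a)\\
 &+K_3(u_j,\bar u_j,b)+\sigma\cdot D^2F(u_j,\bar u_j)\Big)\,dt .
\end{split}
\end{equation}
If $n=1$ and $\tau_{11}\ne0$, or if $n=2$ and $\tau_{11}\tau_{22}<0$, the orbit
is KAM stable.
\end{corol}

\begin{proof}
Set $z_k=0$ for $k\neq j$, so that $w=z_j^2a+|z_j|^2b+\bar z_j^2\bar a$, and
take the average in \eqref{eq:main}. The last condition in \eqref{eq:bvp} is
automatic for $a$: a solution satisfying it exists, and $a$ is unique because
$\lambda_j^2$ is not an eigenvalue of $A$. For $n=2$ use
$\det\tau=\tau_{11}\tau_{22}-\tau_{12}^2$.
\end{proof}

\subsection{Proof of existence}

Let $\tilde x$ be an approximate initial condition, let $f\in\Rset^m$ be the
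prescribed value of $F$, and put $g_\ell=\nabla F_\ell(\tilde x)$. Following
the idea of \cite{MFGDV}, we introduce auxiliary unknowns $\mu\in\Rset^m$ and
the square system
\[ G(x,s,\mu)=\Big(\Phi^s(x)-x-\sum_\ell\mu_\ell g_\ell,\ \ F(x)-f,\ \
 \big(Jg_\ell\cdot(x-\tilde x)\big)_\ell\Big).\]
A zero of $G$ is enclosed with the interval Newton theorem \cite{Ne}, as in
\cite{KS}. The theorem states that $G$ has exactly one zero in a box
$\mathbf b$ with centre $b_0$ if an interval enclosure $\mathbf D$ of $DG$ on
$\mathbf b$ contains only invertible matrices and
$b_0-\mathbf D^{-1}G(b_0)\subset\mathbf b$.

\begin{lema}\label{lem:ex}
Let $G(x_0,s_0,\mu)=0$. Let $\mathbf y$ be a box in phase space which contains
$x_0$ and $\Phi^{s_0}(x_0)$. Suppose that the matrix
$(\nabla F_k(y_k)\cdot g_\ell)_{k,\ell}$ is invertible for all
$y_1,\dots,y_m\in\mathbf y$. Then $\mu=0$, so $\Phi^{s_0}(x_0)=x_0$. If $1$ is
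not an eigenvalue of $D\Pcal(x_0)$, then $B=DG(x_0,s_0,0)$ is invertible.
\end{lema}

\begin{proof}
Conservation of $F_k$ and the mean value theorem give
$\sum_\ell(\nabla F_k(y_k)\cdot g_\ell)\mu_\ell=0$ for some
$y_k\in\mathbf y$. Hence $\mu=0$. Next,
\[ B(\delta x,\delta s,\delta\mu)=\Big((A-1)\delta x+\sum_\ell\delta s_\ell
 X_\ell-\sum_\ell\delta\mu_\ell g_\ell,\ \ dF\,\delta x,\ \
 (Jg_\ell\cdot\delta x)_\ell\Big).\]
Suppose that this vanishes. Applying $dF$ to the first block gives
$\delta\mu=0$. Then $\delta x\in\ker dF$ and $(A-1)\delta x\in E$, so
$\delta x\in E$. Since $Jg_\ell\cdot X_k=g_\ell\cdot\nabla F_k$, the third
block gives $\delta x=0$. Finally $\delta s=0$.
\end{proof}

\subsection{The algorithm}

All operations below are performed on intervals.

\begin{enumerate}
\item Enclose a zero of $G$ and check the matrix hypothesis of
Lemma~\ref{lem:ex}. This proves that the orbit exists, and it encloses $A$
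and $B$.

\item Write $\det(\lambda-A)=(\lambda-1)^{2m}\lambda^n\,\pi(\lambda+
\lambda^{-1})$, where $\pi$ is a real polynomial of degree $n$. Find $n$ sign
changes of $\pi$ in $(-2,2)$. This proves ellipticity and encloses the
$\lambda_j$. Check \eqref{eq:nr}. Obtain $u_j(0)$ by normalising a non-zero
column of the adjugate of $A-\lambda_j$.

\item For each quadratic monomial, integrate its component of \eqref{eq:bvp}
with zero initial value and $\sigma=0$. Call the final value $r$. If the
monomial has multiplier $\chi\ne1$, the correct initial value is
$(\chi-A)^{-1}r$. For the monomial $I_j$, in the notation of
Corollary~\ref{cor:diag},
\[ (b(0),\sigma,0)=-B^{-1}\big(r,\ D^2F(u_j,\bar u_j),\ 0\big).\]

\item Evaluate \eqref{eq:main} and check that $\det\tau\ne0$.
\end{enumerate}

The formula for $(b(0),\sigma)$ holds because a solution exists by
Theorem~\ref{teo:main}. After adding an element of $E$ it satisfies
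$Jg_\ell\cdot b(0)=0$ for all $\ell$, and then it solves the displayed
invertible system.

If all the checks succeed, the orbit exists and is KAM stable. Conversely, for
a KAM stable orbit all the matrices inverted above are invertible, and all the
checks are open conditions. So they succeed once the approximation and the
enclosures are sharp enough. The scope is therefore that of the method of
\cite{KS}.

\section{Results}\label{sec:res}

\subsection{The quartic potentials}

\begin{teor}\label{teo:quartic}
For every $c\in\Scal$ the axial orbit is KAM stable. Its torsion is positive if
$c<2$ and negative if $c>6$.
\end{teor}

Fix $c\in\Scal$. Let $\xi$ be the Floquet solution of \eqref{eq:hill} with
$\mathrm{Im}(\bar\xi\xi')=\frac12$, which is the normalisation
$\omega(\bar u_1,u_1)=\ii$. Put
\[ W=|\xi|^4,\qquad \zeta=Y^4\in[0,1],\qquad W_k=\int_0^TW\zeta^k\,dt .\]
The function $W$ is positive and $T$-periodic. We will use
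\begin{equation}\label{eq:pow}
 (Y^k)''=k(k-1)Y^{k-2}-k(k+1)Y^{k+2},
\end{equation}
which gives in particular $Q''=c(2-6\zeta)$.

\begin{lema}\label{lem:tau}
$8\tau=(48+c)\,W_0-c(16c+3)\,W_1$.
\end{lema}

\begin{proof}
Apply Theorem~\ref{teo:main} to the Hamiltonian $\tilde H$ of \eqref{eq:red},
with time rescaled to $[0,T]$. The only non-zero components of $u$ are
$x=z\xi+\bar z\bar\xi$ and $p=x'$. Along $u$ one has
$\frac{d}{dt}h_2=\partial_\theta h_2$. So \eqref{eq:bvp} is solved by
$\sigma=0$ and the vector $w$ whose only non-zero component is $w_S=-h_2(u)$.
As $S$ enters $\tilde H$ only through the term $S$, we have $K_3(u,u,w)=0$.
Therefore
\[ \tau I^2=2\int_0^T\langle h_4\rangle\,dt .\]
The averages of polynomials in $x,p$ are $T$-periodic. So the derivatives
\[ (xp^3)'=p^4-3Qx^2p^2,\qquad
 \big(Qx^3p-\tfrac14Q'x^4\big)'=3Qx^2p^2-\big(Q^2+\tfrac14Q''\big)x^4\]
do not contribute to the integral. Modulo these, $h_4$ equals
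\[ \Big(\frac12+\frac{Q''}{192}-\frac{Q^2}6\Big)x^4
 =\frac{48+c-c(16c+3)\zeta}{96}\,x^4 .\]
Finally $\langle x^4\rangle=6I^2W$.
\end{proof}

\begin{lema}\label{lem:mom}
With $\kappa=32c^2-147c+126$,
\begin{gather}
 \kappa W_1=9(c-2)W_0+5(c-6)(16c-21)(W_1-W_2),\label{eq:r1}\\
\begin{split}
 9(16c-77)(20-c)(W_2-W_3)={}&30W_0+(645c-3780)W_1\\
 &-(c-6)(32c+441)W_2 .
\end{split}\label{eq:r2}
\end{gather}
\end{lema}

\begin{proof}
Let $x$ be a real solution of \eqref{eq:hill} and put $y_k=x^{4-k}(x')^k$. Then
$y_k'=(4-k)y_{k+1}-kQy_{k-1}$ for $k=0,\dots,4$. Eliminating $y_1,\dots,y_4$
gives the classical equation $\Lcal(x^4)=0$, where
\[ \Lcal f=f^{(5)}+\big(20Qf'''+30Q'f''+18Q''f'+4Q'''f\big)
 +64\big(Q^2f'+QQ'f\big).\]
By averaging, $\Lcal W=0$. With $\partial=d/dt$ and $U=32Q^2-6Q''$ one has
\[ \Lcal=\partial^5+10(Q\partial^3+\partial^3Q)+U\partial+\partial U,\]
so $\Lcal$ is skew-adjoint. Hence $\int_0^TW\,\Lcal f\,dt=0$ for every smooth
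$T$-periodic $f$. Using \eqref{eq:pow} and $Y'^2=1-\zeta$, the three groups of
terms of $\Lcal$ give
\begin{align*}
 \Lcal\,(Y^2)'={}&(-144+4032\zeta-5040\zeta^2)+c\,(72-3504\zeta+4680\zeta^2)\\
  &+c^2(384\zeta-640\zeta^2),\\
 \Lcal\,(Y^6)'={}&(720-90720\zeta+396144\zeta^2-332640\zeta^3)\\
  &+c\,(15480\zeta-91728\zeta^2+85752\zeta^3)+c^2(2688\zeta^2-3456\zeta^3).
\end{align*}
Integrate against $W$ and divide by 8 and by 24, respectively. After
rearranging, these are \eqref{eq:r1} and \eqref{eq:r2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:quartic}]
\emph{The case $0<c<2$.} The functions $\bar\xi(-t)$ and $\bar\xi(T/2-t)$ solve
\eqref{eq:hill} with the same multiplier as $\xi$, so they are multiples of
$\xi$. Hence $r=|\xi|$ is even about $0$ and about $T/4$. It satisfies the
amplitude equation $r''+Qr=1/(4r^3)$. Thus, on $(0,T/4)$,
\[ (r'Y-rY')'=Y\Big(\frac1{4r^3}+(2-c)Y^2r\Big)>0 .\]
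As $r'Y-rY'$ vanishes at $T/4$, it is negative on $(0,T/4)$. So $r/Y$ decreases
there. Now $(Y^5Y')'=Y^4(5-7\zeta)$, and an integration by parts gives
\[ 5W_0-7W_1=-4\int_0^{T/4}Y^5Y'\,\big((r/Y)^4\big)'\,dt>0 .\]
The boundary term $r^4YY'$ vanishes at both ends. By Lemma~\ref{lem:tau},
\[ 8\tau>\Big(48+c-\tfrac57c(16c+3)\Big)W_0=\tfrac87(2-c)(10c+21)W_0>0 .\]

\emph{The case $c>6$.} Here $W_1-W_2>0$, so $\kappa>0$ by \eqref{eq:r1}.
Substituting \eqref{eq:r1} in Lemma~\ref{lem:tau} gives
\begin{equation}\label{eq:sign}
 -\frac{8\kappa\tau}{c-6}=(112c^2-978c+1008)\,W_0
  +5c(16c+3)(16c-21)\,(W_1-W_2).
\end{equation}
Both coefficients on the right increase for $c\ge6$. At $c=6$ they are $-828$
and $222750$. The first is positive at $c=7.6$, where it equals $44.32$. This
proves $\tau<0$ for $c\ge7.6$.

Let $6<c\le7.6$. Since $W_2\le W_1$, the right hand side of \eqref{eq:r2} is at
least
\[ 30W_0+(-32c^2+396c-1134)W_1 .\]
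The coefficient of $W_1$ is concave in $c$. It equals $90$ at $c=6$ and $27.28$
at $c=7.6$, so it is positive. The factor on the left of \eqref{eq:r2} is
positive and at most $9\cdot44.6\cdot14<6000$. Using
$\zeta(1-\zeta)\ge\zeta^2(1-\zeta)$ we obtain
\[ W_1-W_2\ge W_2-W_3\ge W_0/200 .\]
So the right hand side of \eqref{eq:sign} is at least
$(-828+222750/200)\,W_0>0$, and again $\tau<0$.
\end{proof}

\begin{corol}
If $c\in\Scal$ or $\hat c\in\Scal$, one of the basic orbits is orbitally stable
on its energy level and is surrounded by a set of invariant tori of positive
measure. In particular the flow on that level is not ergodic. This holds for
all but finitely many $c\in(-6/7,12)$, and on intervals which accumulate at
$-2$ and at $+\infty$.
\end{corol}

\begin{proof}
Apply Theorem~\ref{teo:quartic} and the KAM Theorem to $c$ or to $\hat c$. The
map $c\mapsto\hat c$ sends $(-6/7,0)$ to $(6,12)$ and $(2,6)$ to $(0,2)$, and
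$\hat c\to+\infty$ as $c\to-2$.
\end{proof}

\begin{remark}
The orbits of periods 3 and 16 studied in \cite{KS} occur at $c=-0.9$, where
the basic orbits are unstable. Theorem~\ref{teo:quartic} says nothing about
them. For these orbits the torsion condition is that the single integral
\eqref{eq:diag}, with $m=n=1$, does not vanish. We have not evaluated it.
\end{remark}

\subsection{The Eight and the rotating Eights}

Here $N=4$ and $m=n=2$. After steps (1) and (2) of the algorithm, it is enough
by Corollary~\ref{cor:diag} to show that the two integrals \eqref{eq:diag} have
opposite signs. The two modes are treated separately, and the mixed monomials
are never needed.

The quantities to be integrated are $\gamma$, the fundamental matrix,
$u_j,a,b$ for $j=1,2$, and the two integrals. This makes
$8+64+2(16+16+8)+2=154$ real equations, all linear except the eight for
$\gamma$. The expansion to order 3 of the reduced six-dimensional flow used in
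\cite{KS} has $6\binom93=504$ components, and the return map and its normal
form remain to be computed from it. We make no claim about running times.

The sign test is conclusive for the three orbits of \cite{KS}. The diagonal
entries found there, which are $\tau_{11}$ and $\tau_{22}$ up to a common
non-zero factor, are approximately
\[
\begin{array}{l|ccc}
 M & 0 & 0.0048828125 & 0.1484375\\ \hline
 d_{11} & -37.6 & -36.4 & -0.55\\
 d_{22} & 0.08 & 0.09 & 1.56
\end{array}
\]
These numbers come from the computation of Kapela and Sim\'o, so they do not
give a new proof. An independent proof requires the algorithm of
Section~\ref{sec:alg} to be run in interval arithmetic for these orbits, and
this has not been done here.

\end{document}
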